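\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\leRK}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\Emb}{Emb}

\begin{document}

\title{Some initial segments of the Tukey order on ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tukey types of the non-principal ultrafilters reducible to a given ultrafilter form a partial order, its initial Tukey structure. We consider the problem of which partial orders occur in this way. Assuming $\pf=\cf$, we show that every finite lattice is the initial Tukey structure of a rapid P-point, and that no other finite initial Tukey structure consists of types of rapid P-points. When the lattice is non-trivial, the initial Rudin--Keisler structure of the same P-point can be any non-trivial finite partial order with a least and a greatest element. We then treat some infinite semilattices. Every countable join-semilattice with a least element is an initial segment of the Tukey order on P-points, and under CH so is every one of size $\aleph_1$ whose principal ideals are countable.
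\end{abstract}

\maketitle

\section*{Introduction}

A directed set $Q$ is \emph{Tukey reducible} to a directed set $P$, written $Q\leq_T P$, if some map from $P$ to $Q$ carries cofinal sets to cofinal sets. Ultrafilters are directed by reverse inclusion, so they can be compared in this way, and the resulting equivalence classes are their \emph{Tukey types}. (All of our ultrafilters live on countable sets.) The comparison is coarser than the Rudin--Keisler order, in which $\Vc\leRK\Uc$ means that $\Vc=f(\Uc)$ for some function $f$.

The \emph{initial Tukey structure} of $\Uc$ is the partial order of Tukey types of non-principal ultrafilters $\Vc\leq_T\Uc$. The \emph{initial Rudin--Keisler structure} is defined likewise. Dobrinen, Mijares, and Trujillo \cite{DMT} ask which partial orders occur in these two ways. P-points are the natural place to look, since reductions from them can be taken to be continuous \cite{DT}. Some hypothesis beyond ZFC is then unavoidable, because by a theorem of Shelah there may be no P-points \cite{Wimmers}. We will use $\pf=\cf$, which follows from CH and from Martin's axiom.\footnote{$\pf$ is the least size of a family of subsets of $\omega$ that has infinite finite intersections but no infinite pseudo-intersection.}

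Under such hypotheses the P-points are known to be rich. Raghavan and Shelah \cite{RS} embed $\mathcal{P}(\omega)/\mathrm{fin}$ in them under both orders. An embedding says nothing about what else lies below its range, however, and the list of known initial Tukey structures is short. Selective ultrafilters are Tukey minimal \cite{RT}. Dobrinen and Todorcevic \cite{DT2} obtained the reverse of each countable successor ordinal. The finite Boolean algebras were obtained in \cite{DMT}, as was $[\omega]^{<\omega}$ if only P-points are counted. Outside the P-points, Dobrinen \cite{Dob} obtained the finite chains, and \"Ozalp \cite{Oz} showed that a stable ordered-union ultrafilter has exactly four types below it.

We know of no earlier example that is a non-distributive lattice. This is quite unlike the Turing degrees, whose initial segments include all finite lattices \cite{Lerman}, all countable join-semilattices with $0$ \cite{LL}, and all those of size $\aleph_1$ with countable principal ideals \cite{AS}.

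In this paper we will prove analogs of all three results. Every finite lattice is the initial Tukey structure of a rapid P-point (Theorem~\ref{thm:finite}). Together with a converse (Proposition~\ref{prop:converse}), this determines the finite initial Tukey structures that consist of types of rapid P-points: they are the finite lattices. It also determines the finite initial Rudin--Keisler structures of P-points: they are the finite partial orders with least and greatest elements. For infinite semilattices (Theorems~\ref{thm:countable} and~\ref{thm:aleph1}) our result is weaker, in that we classify only the P-points below the ultrafilters we build.

The idea of the construction comes from Hanson's work on definable sets in continuous logic \cite{Hanson}. He realizes a finite lattice by taking an AND gate for each relation $a\wedge b\leq c$ and soldering the gates together, so that the admissible states of the circuit are the filters. We use the dual relations $c\leq a\vee b$ and make each gate an instance of a partial operation. A gate then yields a Tukey reduction, while the possibility of soldering circuits freely shows that there are no unintended reductions.

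The Ramsey theorem that makes this work is due to Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il \cite{EHN}, building on \cite{HN}. Generating ultrafilters from sequences of finite structures follows Laflamme \cite{Laflamme} and \cite{DMT}, where the structures are relational. Describing Tukey predecessors as iterated limits follows \cite{RT}. Canonical partitions were used earlier by Schmerl \cite{Schmerl} to control lattices of submodels of arithmetic.

\section{Finite lattices of Tukey types}\label{sec:finite}

We will call an order-preserving map $P\to Q$ with cofinal range a \emph{reduction}. The following facts are standard (see \cite{DT}). A reduction witnesses $Q\leq_T P$, and between ultrafilters $\leq_T$ is always witnessed by one. The product $P\times Q$ is a least upper bound of $P$ and $Q$, and $\leRK$ implies $\leq_T$. A non-principal ultrafilter $\Uc$ on $\omega$ is a rapid P-point if and only if for all $Y_0\supseteq Y_1\supseteq\cdots$ in $\Uc$ there is a $Y\in\Uc$ whose $m$th element lies in $Y_m$ for every $m$. In that case $\Uc^\omega\leq_T\Uc$, by the reduction whose $m$th coordinate deletes the first $m$ elements of a set.

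We write $\lim_{v\to\Uc}\Wc_v$ for the ultrafilter $\{Z:\{v:Z\in\Wc_v\}\in\Uc\}$.

\begin{fact}\label{fact:sums}
Let $\Vc=\lim_{v\to\Uc}\Wc_v$, where $\Uc$ is non-principal and there are pairwise disjoint sets $Z_v\in\Wc_v$.
\begin{enumerate}
\item If every $\Wc_v$ is principal, then $\Vc\cong\Uc$.
\item If no $\Wc_v$ is principal, then $\Vc$ is not a P-point.
\item If every $\Wc_v$ is Tukey equivalent to the rapid P-point $\Wc$, then $\Vc\equiv_T\Uc\times\Wc$.
\end{enumerate}
\end{fact}
\begin{proof}
1 is clear. For 2, the complement of each $Z_v$ is in $\Vc$, and a pseudo-intersection of these complements belongs to no $\Wc_v$.

For 3, sending $Z_v$ to $v$ shows that $\Uc\leRK\Vc$. If $\varphi_v:\Wc_v\to\Wc$ are reductions, then $Z\mapsto\bigcup\{\varphi_v(Z\cap Z_v):Z\in\Wc_v\}$ is a reduction from $\Vc$ to $\Wc$. Conversely, $(Y,(Z'_v)_v)\mapsto\bigcup_{v\in Y}Z'_v$ is a reduction from $\Uc\times\prod_v\Wc_v$ to $\Vc$, and $\prod_v\Wc_v\leq_T\Wc^\omega\leq_T\Wc$.
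\end{proof}

\subsection{Circuits}\label{sec:circuits}

Fix a countable join-semilattice $S$ with least element $0$. The main case is that of a finite lattice, but we will want the extra generality in Section~\ref{sec:infinite}.

\begin{defn}
A \emph{circuit} is a finite linearly ordered set $A$ with a labeling $\ell:A\to S$ and partial binary operations $*_k$ for $k<\omega$, all but finitely many of them empty. An instance $x*_ky=z$ is a \emph{gate} with \emph{inputs} $x,y$ and \emph{output} $z$. We require that
\begin{itemize}
\item the least point of $A$, called the \emph{ground}, is the only point labeled $0$ and occurs in no gate, and
\item $\ell(z)\leq\ell(x)\vee\ell(y)$ for every gate $x*_ky=z$.
\end{itemize}
A \emph{subcircuit} is a subset that contains the ground and is closed under the operations. An \emph{embedding} is an isomorphism onto a subcircuit, and $\Emb(A,B)$ is the set of embeddings of $A$ in $B$. We write $\lambda(A)$ for the join of the labels in $A$.
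\end{defn}

There are countably many circuits up to isomorphism. Since circuits are rigid, we may identify isomorphic ones. If $I$ is an ideal of $S$, then the set $A^I$ of points with labels in $I$ is a subcircuit. We write $A^t$ when $I=\{s:s\leq t\}$.

\begin{defn}
Given finitely many circuits that pairwise intersect in a common subcircuit $Z$, we \emph{solder them along $Z$} by taking their union, with no new gates, under any linear order that extends the given orders.
\end{defn}

Such an order always exists, and each of the original circuits is a subcircuit of the result. If we delete the ground and forget the order, circuits therefore form a free amalgamation class of structures with relations and partial functions. By \cite[Thm.~1.3]{EHN}, the class of all linear orderings of the members of any such class is a Ramsey class. In our case this reads as follows.

\begin{fact}[Evans, Hubi\v{c}ka, Ne\v{s}et\v{r}il]\label{fact:ramsey}
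For all circuits $A$ and $B$ there is a circuit $C$ such that for every $2$-coloring of $\Emb(A,C)$ there is a $w\in\Emb(B,C)$ for which $\{wi:i\in\Emb(A,B)\}$ is monochromatic.
\end{fact}

The next lemma says that every inequality in $S$ can be implemented with gates.

\begin{lem}\label{lem:and}
If $\lambda(A)\leq\lambda(B)\vee\lambda(B')$, then $A$ is a subcircuit of a circuit $C$ that is generated by one or more subcircuits, each isomorphic to $B$ or $B'$.
\end{lem}
\begin{proof}
This is trivial if $\lambda(B)\vee\lambda(B')=0$. Otherwise, solder $A$ to several copies of $B$ and $B'$ along the ground. With enough copies we can choose non-ground points $p_0,\dots,p_m$, where $m\geq1$, that lie in different copies and whose labels have join $\lambda(B)\vee\lambda(B')$. Let $q_0=p_0$. For $1\leq i\leq m$, add a new point $q_i$ labeled $\ell(q_{i-1})\vee\ell(p_i)$ and a gate $q_{i-1}*_0p_i=q_i$. Finally, for each non-ground $a\in A$ add a gate $q_m*_kq_m=a$, using a different $k$ for each $a$. No new gate has both inputs in $A$ or both inputs in one copy, so these remain subcircuits.
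\end{proof}

We also need to know that a circuit determines nothing beyond its subcircuits. Let $\Fb$ be the Fra\"iss\'e limit of the class of circuits.\footnote{To apply Fra\"iss\'e's theorem in its usual form, name the ground by a constant and let it be the value of every undefined operation.} Thus $\Fb$ is a countable union of finite subcircuits, every embedding in $\Fb$ of a subcircuit of a circuit $D$ extends to $D$, and isomorphisms between finite subcircuits of $\Fb$ extend to automorphisms. Let $G$ be its automorphism group and $G_A$ the pointwise stabilizer of $A$. Statements like the following are familiar for free amalgamation classes (see \cite{MT}), but the order requires some care.

\begin{lem}\label{lem:wire}
If $A$ and $B$ are finite subcircuits of $\Fb$, then $G_A\cup G_B$ generates $G_{A\cap B}$.
\end{lem}
\begin{proof}
Let $Z=A\cap B$, let $H\leq G_Z$ be the subgroup generated by $G_A\cup G_B$, and let $\iota$ be the inclusion of $A$ in $\Fb$. The embeddings $A\to\Fb$ that fix $Z$ pointwise are the maps $g\iota$ with $g\in G_Z$. Since $G_A\leq H$, setting $g\iota\approx g'\iota$ when $gH=g'H$ defines a $G_Z$-invariant equivalence relation on them. We need to show that it has one class.

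Call two such embeddings $u$ and $v$ \emph{parallel} if $u[A\setminus Z]$ and $v[A\setminus Z]$ are disjoint and no gate has an input in each. Then $u[A]\cup v[A]$ is a subcircuit made of two copies of $A$ soldered along $Z$, so the $G_Z$-orbit of $(u,v)$ is determined by how the two ranges interleave. Call a parallel pair \emph{adjacent} if $u(x)<v(y)$ and $v(x)<u(y)$ whenever $x<y$ in $A$.

First suppose that $u$ and $v$ are adjacent. Let $D$ be the subcircuit generated by $A\cup B$, and solder a second copy of $D$ to it along $B$. Place the copy $d'$ of each $d\in D\setminus B$ immediately next to $d$, and for $d\in A\setminus Z$ put it above $d$ if and only if $v(d)>u(d)$. Embedding the result in $\Fb$ over $D$, we get an $h\in G_B$ that sends each $d$ to $d'$. The pair $(\iota,h\iota)$ is parallel and has the same interleaving as $(u,v)$. Since $\iota\approx h\iota$, we have $u\approx v$.

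Next suppose that $u$ and $v$ are parallel. An increasing map from $u[A]\cup v[A]$ to $\mathbb{R}$ gives increasing maps $\alpha,\beta:A\to\mathbb{R}$ that agree on $Z$. Let $\gamma_i=(1-\frac{i}{n})\alpha+\frac{i}{n}\beta$ for $i\leq n$. These maps are increasing, with gaps bounded below independently of $n$. So for large $n$ we have $\gamma_i(x)<\gamma_{i+1}(y)$ and $\gamma_{i+1}(x)<\gamma_i(y)$ whenever $x<y$. Perturb $\gamma_1,\dots,\gamma_{n-1}$ slightly on $A\setminus Z$ so that all the sets $\gamma_i[A\setminus Z]$ are pairwise disjoint. Solder $n+1$ copies of $A$ along $Z$, ordered according to the $\gamma_i$, and embed the result in $\Fb$ so as to extend $u$ on the first copy and $v$ on the last. Consecutive copies are adjacent, so $u\approx v$.

Finally, given any $u$ and $v$, solder a new copy of $A$ along $Z$ to the subcircuit generated by $u[A]\cup v[A]$. This gives an embedding parallel to both, so $u\approx v$.
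\end{proof}

\begin{prop}\label{prop:invariant}
Fix a circuit $A$. Suppose that each set $\Emb(A,D)$ carries an equivalence relation $\sim$, and that for every embedding $w:D\to D'$ we have $i\sim j$ if and only if $wi\sim wj$. Then there is a subcircuit $A_0\subseteq A$ such that $i\sim j$ if and only if $i\res A_0=j\res A_0$.
\end{prop}
\begin{proof}
The relations combine to a $G$-invariant equivalence relation on the embeddings of $A$ in $\Fb$, and it is enough to describe this one. Regard $A$ as a subcircuit of $\Fb$ with inclusion $\iota$. Then $H=\{g\in G:g\iota\sim\iota\}$ is a subgroup containing $G_A$. Let $A_0\subseteq A$ be a minimal subcircuit with $G_{A_0}\leq H$.

For any $h\in H$ we have $G_{h[A_0]}\leq H$, so $G_{A_0\cap h[A_0]}\leq H$ by Lemma~\ref{lem:wire}. By minimality $h[A_0]=A_0$, and since $h$ preserves the order, it fixes $A_0$ pointwise. Therefore $H=G_{A_0}$, and $g\iota\sim g'\iota$ if and only if $g$ and $g'$ agree on $A_0$.
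\end{proof}

\subsection{Building ultrafilters}\label{sec:building}

\begin{defn}
A \emph{board} is a sequence $X=(X_n)_{n<\omega}$ of pairwise disjoint \emph{blocks}, each of which is empty or a circuit, such that every circuit embeds in infinitely many blocks. We also write $X$ for the union of the blocks, and we put $X_{<n}=\bigcup_{m<n}X_m$ and $E_A(X)=\bigcup_n\Emb(A,X_n)$.

A board $X'$ is a \emph{subboard} of $X$ if each $X'_n$ is empty or a subcircuit of $X_n$. We write $X'\leq^*X$ if this holds for all but finitely many $n$.

Given a set $Y_{F,A}$ for each finite $F\subseteq X$ and each circuit $A$, a subboard $X'$ \emph{diagonalizes} these sets if $\Emb(A,X'_n)\subseteq Y_{X'_{<n},A}$ for all $n$ and $A$.
\end{defn}

\begin{lem}\label{lem:steps}
Let $X$ be a board.
\begin{enumerate}
\item For any circuit $A$ and set $Y$, there is a subboard $X'$ such that $E_A(X')$ is contained in or disjoint from $Y$.
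\item If each $Y_{F,A}$ contains all but finitely many members of $E_A(X)$, then some subboard diagonalizes the sets $Y_{F,A}$.
\item Any $\leq^*$-descending sequence of fewer than $\pf$ subboards of $X$ has a $\leq^*$-lower bound among the subboards of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose circuits $B_0\subseteq B_1\subseteq\cdots$ such that every circuit embeds in one of them.

For 1, Fact~\ref{fact:ramsey} gives copies of the $B_k$, in distinct blocks of $X$, such that the embeddings of $A$ in any one copy are all in $Y$ or all outside $Y$. Keep infinitely many copies on which the same alternative holds.

For 2, choose copies of $B_0,B_1,\dots$ in successively later blocks. When we come to $B_k$, the union $F$ of the earlier copies is known and only finitely many circuits $A$ embed in $B_k$. So any sufficiently late block containing a copy of $B_k$ will do.

For 3, let $(X^\xi)_{\xi<\delta}$ be the sequence. For $\xi<\delta$ and $k<\omega$, consider the set of circuits that contain a copy of $B_k$ and are subcircuits of $X^\xi_n$ for some $n\geq k$. These are fewer than $\pf$ subsets of a countable set, and their finite intersections are infinite. Take an infinite pseudo-intersection, and keep one of its members from each block that contains any.
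\end{proof}

Fix a board $\Kb$ and write $E_A$ for $E_A(\Kb)$. For any $F\subseteq\Kb$, let $E_A(F)$ be the set of members of $E_A$ with range in $F$. This agrees with the earlier notation when $F$ is a subboard.

\begin{defn}
A family $\Gc$ of subboards of $\Kb$ is \emph{selective} if
\begin{itemize}
\item for each circuit $A$, the sets $E_A(X)$ with $X\in\Gc$ are a base for a non-principal ultrafilter $\Uc_A$ on $E_A$, and
\item any family of sets $Y_{F,A}\in\Uc_A$ is diagonalized by a member of $\Gc$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:existence}
If $\pf=\cf$, then there is a selective family.
\end{prop}
\begin{proof}
There are $\cf$ tasks of two kinds: pairs $(A,Y)$ with $Y\subseteq E_A$, and families of sets $Y_{F,A}\subseteq E_A$. List them in order type $\cf$ so that each appears cofinally often. We build a $\leq^*$-descending sequence $(X^\xi)_{\xi<\cf}$ of subboards of $\Kb$. At stage $\xi$, take a lower bound $X$ of the earlier boards. Let $X^\xi$ be the subboard of $X$ given by part 1 or part 2 of Lemma~\ref{lem:steps}, according to the kind of task, or $X$ itself if the hypothesis of part 2 fails.

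Let $\Gc$ consist of the boards obtained from some $X^\xi$ by emptying finitely many blocks. Tasks of the first kind ensure that each $\Uc_A$ is an ultrafilter. If countably many sets $Y_{F,A}\in\Uc_A$ are given, then the hypothesis of part 2 holds at all sufficiently late stages, since $\cf$ has uncountable cofinality. So they are diagonalized.
\end{proof}

For the rest of this section, fix a selective family $\Gc$. When we say that something holds for \emph{almost all} $u\in E_A$, we mean with respect to $\Uc_A$. A fact that we will use constantly is that for any $i\in\Emb(A,B)$, the map $u\mapsto ui$ sends $\Uc_B$ to $\Uc_A$. This is because it sends each $E_B(X)$ into $E_A(X)$.

\begin{lem}\label{lem:rapid}
Each $\Uc_A$ is a rapid P-point.
\end{lem}
\begin{proof}
Enumerate $E_A$ block by block, and let $Y_0\supseteq Y_1\supseteq\cdots$ be in $\Uc_A$. Let $Y_{F,D}$ be the set of $w\in E_D$ such that $wi\in Y_N$ for all $i\in\Emb(A,D)$, where $N=|E_A(F)|+|\Emb(A,D)|$. If $X\in\Gc$ diagonalizes these sets, then the $m$th element of $E_A(X)$ lies in $Y_m$.
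\end{proof}

\begin{prop}\label{prop:and}
If $\lambda(A)\leq\lambda(B)\vee\lambda(B')$, then $\Uc_A\leq_T\Uc_B\times\Uc_{B'}$.
\end{prop}
\begin{proof}
Let $C$ be as in Lemma~\ref{lem:and}. Given $Y\in\Uc_B$ and $Y'\in\Uc_{B'}$, consider those $w\in E_C$ whose restrictions to the generating copies of $B$ and $B'$ lie in $Y$ and $Y'$, respectively. Almost all $w$ are of this kind, so their restrictions to $A$ form a set $\varphi(Y,Y')\in\Uc_A$. The map $\varphi$ is order preserving. If $Y=E_B(X)$ and $Y'=E_{B'}(X)$ with $X\in\Gc$, then each such $w$ has range in $X$, because the blocks of $X$ are closed under gates. So $\varphi(Y,Y')\subseteq E_A(X)$, and $\varphi$ is a reduction.
\end{proof}

Write $\Uc_s$ for $\Uc_A$ when $A$ consists of the ground and one point labeled $s$, with no gates. (For $s=0$, take the ground alone.) Since $P\times P\equiv_TP$, Proposition~\ref{prop:and} gives
\begin{equation}\label{eq:hom}
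\Uc_A\equiv_T\Uc_{\lambda(A)}\qquad\text{and}\qquad\Uc_{s\vee t}\equiv_T\Uc_s\times\Uc_t.
\end{equation}
It remains to show that nothing else happens.

\subsection{Rudin--Keisler predecessors}\label{sec:RK}

\begin{lem}\label{lem:canonical}
Let $f$ be a function on $E_A$ that is not constant on any member of $\Uc_A$. Then there are a subcircuit $A_0\subseteq A$ and an $X\in\Gc$ such that for $u,v\in E_A(X)$, we have $f(u)=f(v)$ if and only if $u\res A_0=v\res A_0$.
\end{lem}
\begin{proof}
For $i,j\in\Emb(A,D)$, put $i\sim j$ if $f(wi)=f(wj)$ for almost all $w\in E_D$. These relations satisfy the hypothesis of Proposition~\ref{prop:invariant}, which gives us $A_0$. Let $Y_{F,D}$ be the set of $w\in E_D$ such that for all $i,j\in\Emb(A,D)$,
\begin{itemize}
\item $f(wi)=f(wj)$ if and only if $i\res A_0=j\res A_0$, and
\item $f(wi)\neq f(u)$ for every $u\in E_A(F)$.
\end{itemize}
This set is in $\Uc_D$. Let $X\in\Gc$ diagonalize these sets. The first condition gives the conclusion for $u$ and $v$ in the same block. If they are in different blocks, then $f(u)\neq f(v)$ by the second condition, and they differ on the ground, which lies in $A_0$.
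\end{proof}

\begin{prop}\label{prop:RK}
Every non-principal $\Vc\leRK\Uc_B$ is isomorphic to $\Uc_A$ for some subcircuit $A\subseteq B$. For any circuits $A$ and $B$, we have $\Uc_A\leRK\Uc_B$ if and only if $A$ embeds in $B$.
\end{prop}
\begin{proof}
The first statement is immediate from Lemma~\ref{lem:canonical}, and we have already seen the `if' direction of the second. So suppose that $f:E_B\to E_A$ sends $\Uc_B$ to $\Uc_A$. Fix $a\in A$ and let $g(u)=f(u)(a)$. We claim that there is a $b\in B$ such that $g(u)=u(b)$ for almost all $u$.

Assume not. Then for any $i\in\Emb(B,D)$ and $d\in D$, we have $g(wi)\neq w(d)$ for almost all $w\in E_D$. For $d\in i[B]$ this is our assumption. If it failed for some $d\notin i[B]$, we could solder two copies of $D$ along $i[B]$, and almost all embeddings of the result would identify the two copies of $d$, which is absurd. Also, since $\Uc_A$ is non-principal, $g(u)$ avoids any given finite set for almost all $u$. Therefore $\Uc_D$ contains the set $Y_{F,D}$ of $w\in E_D$ such that
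\begin{itemize}
\item $g(wi)\notin F\cup w[D]$ for all $i\in\Emb(B,D)$, and
\item $g(u)\notin w[D]$ for all $u\in E_B(F)$.
\end{itemize}
Let $X\in\Gc$ diagonalize these sets. For $u\in\Emb(B,X_n)$, the first condition keeps $g(u)$ out of $X_{<n}\cup X_n$, and the second keeps it out of the later blocks. So $f(u)\notin E_A(X)$ for all $u\in E_B(X)$, contradicting $f(\Uc_B)=\Uc_A$.

Applying the claim to each $a\in A$, we find a $u$ for which the range of $f(u)$ lies in the range of $u$. Then $u^{-1}\circ f(u)$ embeds $A$ in $B$.
\end{proof}

\subsection{Tukey predecessors}\label{sec:tukey}

For $t\in S$, let $\Cc_t$ be the least set of ultrafilters on $\omega$ that contains the principal ones and is closed under limits along $\Uc_B$ for all circuits $B$ with $\lambda(B)\leq t$.

\begin{lem}\label{lem:limits}
Every ultrafilter $\Vc\leq_T\Uc_t$ on $\omega$ belongs to $\Cc_t$.
\end{lem}
\begin{proof}
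Let $T$ be the circuit that defines $\Uc_t$, and let $\varphi:\Uc_t\to\Vc$ be a reduction. Call a finite set $F\subseteq\Kb$ \emph{good} if some $\Wc\in\Cc_t$ contains $\varphi(Y)$ for every $Y\in\Uc_t$ with $Y\supseteq E_T(F)$, and \emph{bad} otherwise. It is enough to show that $\varnothing$ is good, since its witness must then be $\Vc$.

Suppose that $F\cup w[D]$ is good for almost all $w\in E_D$. We claim that $F$ is good. For almost all $w$, the block containing $w[D]$ misses $F$, so that
\[
E_T(F\cup w[D])=E_T(F)\cup\{wi:i\in\Emb(T,D)\}.
\]
Each such $i$ has range in $D^t$. Hence $F\cup v[D^t]$ is good for almost all $v\in E_{D^t}$, say with witness $\Wc_v$. If $Y\in\Uc_t$ contains $E_T(F)$, then it contains $E_T(F\cup v[D^t])$ for almost all $v$. So the limit of the $\Wc_v$ along $\Uc_{D^t}$ witnesses that $F$ is good.

Now assume that $\varnothing$ is bad. If $F$ is bad and $m<\omega$, the principal ultrafilter at $m$ is not a witness for $F$, so there is a $Z_{F,m}\in\Uc_t$ that contains $E_T(F)$ and has $m\notin\varphi(Z_{F,m})$. Let $Y_{F,D}$ be the set of $w\in E_D$ such that
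\begin{itemize}
\item if $F$ is bad, then so is $F\cup w[D]$, and
\item $wi\in Z_{F',m}$ for all $i\in\Emb(T,D)$, all bad $F'\subseteq F$, and all $m\leq|F|$.
\end{itemize}
By the claim, this set is in $\Uc_D$. Let $X\in\Gc$ diagonalize these sets. By the first condition and induction, every $X_{<n}$ is bad. Given $m$, choose $n$ with $|X_{<n}|\geq m$. By the second condition, $E_T(X)\subseteq Z_{X_{<n},m}$, so $m\notin\varphi(E_T(X))$. As $m$ was arbitrary, $\varphi(E_T(X))$ is empty, which is impossible.
\end{proof}

\begin{prop}\label{prop:classification}
Let $\Vc\leq_T\Uc_t$ be non-principal.
\begin{enumerate}
\item If $\Vc$ is a P-point, then $\Vc\cong\Uc_B$ for some circuit $B$ with $\lambda(B)\leq t$.
\item If $t$ has finitely many predecessors in $S$, then $\Vc\equiv_T\Uc_s$ for some $s\leq t$.
\end{enumerate}
Furthermore, $\Uc_s\leq_T\Uc_t$ if and only if $s\leq t$.
\end{prop}
\begin{proof}
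By Lemma~\ref{lem:limits}, we can prove 1 and 2 for the non-principal members of $\Cc_t$ by induction. Let $\Vc$ be a limit along $\Uc_A$, where $\lambda(A)\leq t$, of ultrafilters $\Vc_u$ that are principal or satisfy 1 and 2. If $u\mapsto\Vc_u$ is constant on a member of $\Uc_A$, there is nothing to prove. Otherwise Lemma~\ref{lem:canonical} gives a subcircuit $B\subseteq A$, a set $Y\in\Uc_B$, and pairwise distinct ultrafilters $\Wc_v$ for $v\in Y$, each equal to some $\Vc_u$, such that $\Vc=\lim_{v\to\Uc_B}\Wc_v$.

We may assume that no $\Wc_v$ is $\Vc$. Choose $Z_v\in\Wc_v\setminus\Vc$. For each $v$, almost all $v'$ have $Z_v\notin\Wc_{v'}$. Since $\Uc_B$ is a P-point, we can shrink $Y$ so that each $Z_v$ belongs to $\Wc_{v'}$ for only finitely many $v'\in Y$. We can then shrink $Z_v$ so that it belongs only to $\Wc_v$. Enumerating $Y$ and removing from each $Z_v$ the earlier ones makes these sets pairwise disjoint. So Fact~\ref{fact:sums} applies.

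Shrinking $Y$ again, we may assume that all or none of the $\Wc_v$ are principal. If all are, then $\Vc\cong\Uc_B$, and 1 and 2 hold. If none are, then $\Vc$ is not a P-point, so 1 holds vacuously. Under the hypothesis of 2, we may further assume that there is a single $s\leq t$ with $\Wc_v\equiv_T\Uc_s$ for all $v\in Y$. Then $\Vc\equiv_T\Uc_B\times\Uc_s\equiv_T\Uc_{\lambda(B)\vee s}$ by \eqref{eq:hom}.

For the last statement, the `if' direction follows from \eqref{eq:hom}. If $\Uc_s\leq_T\Uc_t$, then $\Uc_s\cong\Uc_B$ with $\lambda(B)\leq t$, by 1 and Lemma~\ref{lem:rapid}. By Proposition~\ref{prop:RK}, $B$ has a point labeled $s$, so $s\leq t$.
\end{proof}

\begin{thm}\label{thm:finite}
Assume $\pf=\cf$. For any finite lattice $L$, there is a rapid P-point $\Uc$ whose initial Tukey structure is isomorphic to $L$ and consists of types of rapid P-points.

If $|L|\geq2$ and $P$ is a finite partial order with distinct least and greatest elements, then $\Uc$ can be chosen so that its initial Rudin--Keisler structure is isomorphic to $P$.
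\end{thm}
\begin{proof}
Take $S=L$. By Propositions~\ref{prop:existence} and~\ref{prop:classification}, Lemma~\ref{lem:rapid}, and \eqref{eq:hom}, the first statement holds for $\Uc=\Uc_A$ whenever $\lambda(A)=1^L$. For the second, by Proposition~\ref{prop:RK}, we need such an $A$ whose subcircuits, taken up to isomorphism and ordered by embeddability, form a copy of $P$.

Identify $P$ with a set of natural numbers. Let the non-ground points of $A$ be the strictly descending sequences in $P\setminus\{0^P\}$ that begin with $1^P$. Order them lexicographically, using the order of $\omega$, and label them all $1^L$. Write $e(\tau)$ for the last entry of $\tau$. For $p\in P\setminus\{0^P\}$, let
\begin{itemize}
\item $\tau*_p\tau=\tau$ if $p=e(\tau)$,
\item $\tau*_p\tau=\tau^\frown p$ if $p<e(\tau)$ in $P$, and
\item $\tau*_p\tau'$ be the longest common initial segment of $\tau$ and $\tau'$ if $\tau\neq\tau'$.
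\end{itemize}
A subcircuit with a non-ground point contains the longest common initial segment $\tau$ of its non-ground points, and then every extension of $\tau$. So the subcircuits are the ground alone and the sets $A_\tau$ consisting of the ground and all extensions of $\tau$. The isomorphism type of $A_\tau$ depends only on $e(\tau)$. Embeddings preserve $e$ because of the gates of the first kind, so $A_\tau$ embeds in $A_{\tau'}$ if and only if $e(\tau)\leq e(\tau')$ in $P$. The ground alone corresponds to $0^P$.
\end{proof}

In particular, an ultrafilter with just one non-principal proper Rudin--Keisler predecessor can have any non-trivial finite lattice as its initial Tukey structure.

\subsection{The converse}\label{sec:converse}

The following holds in ZFC. For the Rudin--Keisler order, part 1 goes back to Blass \cite{Blass}.

\begin{prop}\label{prop:converse}
Let $\Uc$ be a P-point.
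\begin{enumerate}
\item Any two non-principal ultrafilters Tukey reducible to $\Uc$ have a common non-principal Rudin--Keisler predecessor. So the initial Tukey structure of $\Uc$ has a least element if it is finite, and likewise for the initial Rudin--Keisler structure.
\item If the initial Tukey structure of $\Uc$ is finite and consists of types of rapid P-points, then it is a lattice.
\end{enumerate}
\end{prop}
\begin{proof}
For 1, let $\Vc\leq_T\Uc$ be non-principal, with both ultrafilters on $\omega$. By \cite[Thm.~20]{DT}, there is a continuous monotone map $\varphi:\mathcal{P}(\omega)\to\mathcal{P}(\omega)$ that restricts to a reduction from $\Uc$ to $\Vc$. Note that $\varphi(\varnothing)\subseteq\bigcap\Vc=\varnothing$. Let $\mathcal{F}$ be the family of minimal finite sets $F$ with $\varphi(F)\neq\varnothing$, and let $m_F=\min\varphi(F)$. By continuity, every member of $\Uc$ contains a member of $\mathcal{F}$. Also, whether $m\in\varphi(Y)$ depends on only finitely many coordinates of $Y$, so $F\mapsto m_F$ is finite-to-one on $\mathcal{F}$. So is $F\mapsto\max F$. Hence there is a partition of $\omega$ into finite intervals such that $m_F$ and $\max F$ always lie in the same or neighboring intervals. Let $\pi(n)$ be the index of the interval containing $n$.

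Given $Y\in\Uc$ and $Z\in\Vc$, shrink $Y$ so that $\varphi(Y)\subseteq Z$, and take $F\in\mathcal{F}$ with $F\subseteq Y$. Then $\max F\in Y$, $m_F\in Z$, and $|\pi(\max F)-\pi(m_F)|\leq1$. It follows that $\pi(\Vc)$ is the shift of $\pi(\Uc)$ by $-1$, $0$, or $1$, since otherwise some $Y$ and $Z$ would rule out all three. Thus $\pi(\Vc)\cong\pi(\Uc)$, and this ultrafilter is non-principal. One partition can be chosen to work for two ultrafilters $\Vc$ at once, which proves 1.

For 2, let $\Vc,\Wc\leq_T\Uc$ be rapid P-points. By Fact~\ref{fact:sums}, the limit along $\Vc$ of copies of $\Wc$ on disjoint sets is an ultrafilter Tukey equivalent to $\Vc\times\Wc$. So the initial Tukey structure has binary joins. It is finite and has a least element, so it is a lattice.
\end{proof}

\section{Some infinite semilattices of Tukey types}\label{sec:infinite}

The finiteness of $L$ was used only in part 2 of Proposition~\ref{prop:classification}, to make the Tukey type of $\Wc_v$ independent of $v$. Without it we can still classify the P-points.

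\begin{defn}
A join-semilattice $S$ with $0$ is \emph{realized} by a family $(\Uc_s)_{s\in S}$ of rapid P-points if
\begin{itemize}
\item $\Uc_s\leq_T\Uc_t$ if and only if $s\leq t$,
\item every P-point Tukey reducible to some $\Uc_t$ is Tukey equivalent to some $\Uc_s$, and
\item the same is true of every non-principal ultrafilter reducible to $\Uc_t$, provided that $t$ has finitely many predecessors.
\end{itemize}
\end{defn}

So a realized semilattice is an initial segment of the Tukey order on P-points. If its principal ideals are finite, it is an initial segment of the Tukey order on all non-principal ultrafilters.

\subsection{Countable semilattices}

\begin{thm}\label{thm:countable}
Assume $\pf=\cf$. Every countable join-semilattice with $0$ is realized by a family of rapid P-points.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:rapid}, \eqref{eq:hom}, and Proposition~\ref{prop:classification}, the ultrafilters $\Uc_s$ of any selective family realize $S$. Such a family exists by Proposition~\ref{prop:existence}.
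\end{proof}

\subsection{Semilattices of size $\aleph_1$}

A board has room for only countably many labels, so here we will enlarge the board as we go. This does not disturb the ultrafilters already under construction, because a gate whose inputs have labels in an ideal has its output labeled in that ideal.

\begin{thm}\label{thm:aleph1}
Assume CH. Let $S$ be a join-semilattice with $0$ such that $|S|\leq\aleph_1$ and every principal ideal of $S$ is countable. Then $S$ is realized by a family of rapid P-points.
\end{thm}
\begin{proof}
Countable subsets of $S$ generate countable ideals, so $S$ is the union of a non-decreasing sequence $(I_\alpha)_{\alpha<\omega_1}$ of countable ideals. We will build a board $X^\alpha$ over the semilattice $I_\alpha$ for each $\alpha$. If $X$ is a board over $I_\beta$ and $\alpha\leq\beta$, let $X\res\alpha$ be the board over $I_\alpha$ with blocks $(X_n)^{I_\alpha}$. We will maintain that $X^\beta\res\alpha\leq^*X^\alpha$ for $\alpha<\beta$.

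Let $X^0$ be any board over $I_0$. Once $X^\alpha$ is defined, there are $\aleph_1$ tasks concerning it, of the two kinds in the proof of Proposition~\ref{prop:existence}. By the usual bookkeeping, we can arrange that each is considered at uncountably many stages $\beta>\alpha$.

At a stage $\beta>0$, we first find a board $X$ over $I_\beta$ with $X\res\alpha\leq^*X^\alpha$ for all $\alpha<\beta$. Choose $\alpha_0\leq\alpha_1\leq\cdots$ cofinal in $\beta$, and circuits $B_0\subseteq B_1\subseteq\cdots$ over $I_\beta$ such that every circuit over $I_\beta$ embeds in one of them. Choose $n_0<n_1<\cdots$ so that the part of $B_k$ with labels in $I_{\alpha_k}$ embeds in $X^{\alpha_k}_{n_k}$, and so that $(X^{\alpha_k}\res\alpha_j)_{n_k}$ is a subcircuit of $X^{\alpha_j}_{n_k}$ for all $j\leq k$. Let $X_{n_k}$ be a copy of $B_k$ that extends this embedding using new points, and let the other blocks be empty. Then $X\res\alpha_j\leq^*X^{\alpha_j}$ for all $j$, and the same follows for every $\alpha<\beta$.

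Suppose that the task at stage $\beta$ concerns $X^\alpha$. Empty finitely many blocks of $X$ so that $X\res\alpha$ is a subboard of $X^\alpha$. For a task $(A,Y)$, apply part 1 of Lemma~\ref{lem:steps} to $X$. For a family $(Y_{F,A})$, define a family for $X$ by assigning to $(F,A)$ the set $Y_{F\cap(X\res\alpha),A}$ if $A$ is a circuit over $I_\alpha$, and $E_A(X)$ otherwise. Apply part 2 of the lemma to it if the hypothesis holds. Let $X^\beta$ be the resulting subboard, or $X$ if nothing was done.

Let $\Gc_\alpha$ consist of the subboards of $X^\alpha$ obtained from some $X^\beta\res\alpha$, with $\beta\geq\alpha$, by emptying finitely many blocks. As in Proposition~\ref{prop:existence}, $\Gc_\alpha$ is a selective family over $I_\alpha$, so its ultrafilters realize $I_\alpha$. For a circuit $A$ over $I_\alpha$, the ultrafilter $\Uc_A$ has a base consisting of cofinite subsets of the sets $E_A(X^\beta)$ for large $\beta$. Up to isomorphism it is therefore independent of $\alpha$. Any two elements of $S$ lie in some $I_\alpha$, together with all their predecessors, so $(\Uc_s)_{s\in S}$ realizes $S$.
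\end{proof}

Our methods leave open what can happen once types without P-points are involved, in both the finite and the infinite case.

\begin{quest}
Assume CH. Can the initial Tukey structure of a P-point be finite without being a lattice? Which countably infinite lattices are the full initial Tukey structure of a P-point?
\end{quest}

\end{document}
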